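\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Exp}{\mathop{\mathbb{E}}}

\begin{document}

\title[M\"obius disjointness and discrete spectrum]
{A short proof of M\"obius disjointness for systems with discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Huang, Wang and Zhang for a point to
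be M\"obius disjoint, and hence of Sarnak's conjecture for topological models of
ergodic systems with discrete spectrum. The theorems of
Matom\"aki--Radziwi\l\l\ and Matom\"aki--Radziwi\l\l--Tao are not assumed.
The cancellation that is needed is derived directly from classical estimates.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $\mu$ be the \emph{M\"obius function}, the multiplicative function with
$\mu(p)=-1$ and $\mu(p^k)=0$ for all primes $p$ and all $k\ge2$. By a
\emph{topological dynamical system} (\emph{TDS}) $(X,T)$ we mean a continuous
map $T$ from a compact metric space $X$ to itself. We write
$\Exp_{n=1}^N=\frac1N\sum_{n=1}^N$ and $e(\alpha)=\exp(2\pi i\alpha)$. Sarnak
predicted that $\mu$ correlates with no system of zero entropy.

\begin{conjecture}[\cite{S09}]\label{Conj}
If a TDS $(X,T)$ has zero topological entropy, then
$\Exp_{n=1}^Nf(T^nx)\mu(n)\to0$ for all $x\in X$ and $f\in C(X)$.
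\end{conjecture}

An invariant Borel probability measure $\rho$, ergodic or not, has
\emph{discrete spectrum} if the eigenfunctions of $T$ span a dense subspace of
$L^2(\rho)$. A \emph{topological model} of an ergodic system is a uniquely
ergodic TDS that is measurably isomorphic to it.

For circle rotations the conjecture is a theorem of Davenport \cite{D37}.
El Abdalaoui, Lema\'nczyk and de la Rue \cite{ELR17} proved it for all models of
totally ergodic systems with discrete spectrum. Huang, Wang and Zhang
\cite{HWZ19} allowed rational eigenvalues and obtained the next two theorems.

\begin{theorem}\label{ThmModel}
Every topological model of an ergodic system with discrete spectrum satisfies
Conjecture \ref{Conj}.
\end{theorem}

\begin{theorem}\label{ThmCountable}
A TDS satisfies Conjecture \ref{Conj} if its ergodic measures are at most
countable in number and all have discrete spectrum.
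\end{theorem}

Both follow from a criterion for a single orbit.

\begin{theorem}\label{ThmPoint}
Let $(X,T)$ be a TDS, let $x\in X$, and suppose that $N_i\to\infty$ and
$\Exp_{n=1}^{N_i}\delta_{T^nx}\to\rho$ in the weak$^*$ topology. If $\rho$ has
discrete spectrum, then
\[
\lim_{i\to\infty}\Exp_{n=1}^{N_i}f(T^nx)\mu(n)=0\qquad\text{for all }f\in C(X).
\]
In particular, this holds if $\rho$ is a convex combination of countably many
ergodic measures with discrete spectrum.
\end{theorem}

The last assertion is the main result of \cite{HWZ19} (Theorem 1.4 there). The
extension to all $\rho$ with discrete spectrum is due to Huang, Wang and Ye
\cite{HWY19}. Our purpose is to give a simpler proof.

The argument of \cite{HWZ19} models pieces of the orbit by torus rotations and
then quotes the estimate of Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT15} for
exponential sums of $\mu$ in short intervals. Further proofs appear in
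\cite{EKLR18,HWY19}. The shortest route we know is spectral: by \cite{MRT15} the
spectral measures of $\mu$ have no atoms, so $\mu$ is orthogonal to
eigenfunctions (see the surveys \cite{FKL18,KL20}). All these proofs leave the
main work to \cite{MRT15} and to the theorem of Matom\"aki and Radziwi\l\l\
\cite{MR16} on which it rests. Such work has to be done somewhere, since Theorem
\ref{ThmPoint} itself implies cancellation of $\mu$ in short intervals (Remark
\ref{RmkShort}).

Here the whole argument, including that cancellation, takes a few pages. We
quote only Mertens' theorem in progressions and the four classical estimates in
\S\ref{SecClassical}. We need no sieve, Ramar\'e identity, set of integers with
typical factorization, Hal\'asz mean value theorem, or division into major and
minor arcs.

The proof runs as follows. Approximating an eigenfunction by continuous
functions reduces the theorem to the orthogonality of $\mu(n)e(n\alpha)$ to
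slowly varying sequences, for one fixed $\alpha$. This is the spectral argument
in elementary form. For irrational $\alpha$ the orthogonality follows from the
method of Daboussi, K\'atai \cite{K86} and Bourgain--Sarnak--Ziegler
\cite{BSZ13}, as in \cite{ELR17}. For $\alpha=a/q$ we must show that a Dirichlet
polynomial of length $N$ has little $L^2$ mass at frequencies $o(N)$.

For this last step we use the central idea of \cite{MR16}: sort the frequencies
by the first range of primes that shows cancellation, and amplify by a power of
a prime sum from the preceding range. The treatment of the frequencies left over
also goes back to \cite{MR16}. Replacing Ramar\'e's identity by Tur\'an's
variance estimate is taken from Soundararajan's account \cite{So16}; as we
recall, Tao's notes \cite{T19} also use this estimate, one range at a time.
Another account of the method is \cite{HU19}. We shorten the argument by four
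devices.
\begin{itemize}
\item Only primes $p\equiv1\pmod q$ are extracted. Multiplication by them
preserves $e(an/q)$, so all rational $\alpha$ are as easy as $\alpha=0$.
\item A tent-shaped weight separates the variables in $n=pm$ exactly. There are
no short blocks of primes and no boundary terms.
\item The ranges of primes are fixed once and for all. The last one used lies
automatically where the Vinogradov--Korobov bound applies.
\item One inequality, Lemma \ref{LemAmp}, both passes from each range to the
next and bounds the measure of the leftover set.
\end{itemize}
The proof is qualitative. It does not recover the rates, the uniformity in
$\alpha$, or the general multiplicative functions of \cite{MR16,MRT15}, none of
which Theorem \ref{ThmPoint} requires.

\section{Consequences of Theorem \ref{ThmPoint}}

We first check that the last assertion of Theorem \ref{ThmPoint} is a case of
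the first.

\begin{lemma}\label{LemConvex}
A convex combination $\rho=\sum_jw_j\rho_j$ of countably many ergodic measures
with discrete spectrum has discrete spectrum.
\end{lemma}

\begin{proof}
We may take the $\rho_j$ distinct and the $w_j$ positive. The sets $X_j$ of
$\rho_j$-generic points are disjoint Borel sets with $T^{-1}X_j=X_j$ and
$\rho_j(X_j)=1$. Hence $L^2(\rho)=\bigoplus_jL^2(X_j,w_j\rho_j)$, and an
eigenfunction for $\rho_j$, extended by zero outside $X_j$, is an eigenfunction
for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmModel} and \ref{ThmCountable}]
Theorem \ref{ThmModel} is a special case of Theorem \ref{ThmCountable}. For the
latter, fix $x$ and $f$. Every sequence $N\to\infty$ has a subsequence along
which $\Exp_{n=1}^N\delta_{T^nx}$ converges. The limit is invariant, so by the
ergodic decomposition Theorem \ref{ThmPoint} applies to it. Thus $0$ is the only
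limit point of $\Exp_{n=1}^Nf(T^nx)\mu(n)$.
\end{proof}

\begin{remark}\label{RmkShort}
Let $1=b_0<b_1<\cdots$ be integers with $b_{k+1}-b_k\to\infty$. Choose a
sequence $x$ of signs $\pm1$ that is constant on each block $[b_k,b_{k+1})$ and
agrees there with the sign of the sum of $\mu$ over the block, when that sum is
nonzero. Under the shift, every limit of the empirical measures of $x$ is
carried by the two fixed points. So Theorem \ref{ThmPoint}, already in the form
given in \cite{HWZ19}, implies
\[
\sum_{k<K}\Big|\sum_{b_k\le n<b_{k+1}}\mu(n)\Big|=o(b_K).
\]
This is a qualitative form of the Matom\"aki--Radziwi\l\l\ theorem for $\mu$;
compare \cite{EKLR18}.
\end{remark}

\section{Proof of Theorem \ref{ThmPoint}}

For a finitely supported $c:\bZ\to\bC$, let $V(c)=\sum_n|c(n+1)-c(n)|$. The
letters $p,p'$ denote primes, and $|E|$ is the Lebesgue measure of
$E\subset\bR$.

\subsection{Reduction to slowly varying sequences}

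All the arithmetic is contained in the following statement, which is proved in
\S\S\ref{SecPrime}--\ref{SecEnd}.

\begin{proposition}\label{PropSlow}
Fix $\alpha\in\bR$ and let $N\to\infty$ along some sequence of real numbers.
Suppose that $c=c_N$ is supported on $[1,N]$, that $|c|\le1$, and that
$V(c)=o(N)$. Then
\[
\sum_n\mu(n)e(n\alpha)c(n)=o(N).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThmPoint} from Proposition \ref{PropSlow}]
For $f\in C(X)$ put
\[
S(f)=\limsup_{i\to\infty}\Big|\Exp_{n=1}^{N_i}f(T^nx)\mu(n)\Big|.
\]
This is a seminorm with $S(f)\le\int|f|\,\di\rho$, so it extends to a continuous
seminorm on $L^1(\rho)$. If $\psi$ is an eigenfunction, then $|\psi|$ is
invariant, so $\psi\one_{|\psi|\le K}$ satisfies the same eigenvalue equation.
Hence the bounded eigenfunctions span a dense subspace of $L^1(\rho)$. It
suffices to show that $S(\psi)=0$ when $\psi\circ T=e(\alpha)\psi$ and
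$|\psi|\le1$.

Take $h_r\in C(X)$ with $|h_r|\le1$ and $h_r\to\psi$ in $L^1(\rho)$. Then
$\int|h_r\circ T-e(\alpha)h_r|\,\di\rho\to0$. For each $r$ we can therefore
choose $N\ge r$ among the $N_i$ so that, as $r\to\infty$,
\[
\Big|\Exp_{n=1}^Nh_r(T^nx)\mu(n)\Big|\to S(\psi),\qquad
\Exp_{n=1}^N\big|h_r(T^{n+1}x)-e(\alpha)h_r(T^nx)\big|\to0.
\]
By the second relation, $c(n)=e(-n\alpha)h_r(T^nx)\one_{[1,N]}(n)$ has
$V(c)=o(N)$. Proposition \ref{PropSlow} and the first relation give $S(\psi)=0$.
\end{proof}

\subsection{Extraction of a prime factor}\label{SecPrime}

For a finite nonempty set $I$ of primes, define
\[
L=\sum_{p\in I}\frac1p,\qquad
\mu_I(n)=-\frac1L\sum_{p\in I,\ p\mid n}\mu(n/p).
\]

\begin{lemma}\label{LemTuran}
If $L\ge1$ and $I\subset[1,\sqrt N]$, then
$\sum_{n\le N}|\mu(n)-\mu_I(n)|^2\ll N/L$.
\end{lemma}

\begin{proof}
Let $\omega(n)$ count the primes of $I$ that divide $n$. Then
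\[
L\big(\mu(n)-\mu_I(n)\big)
=\mu(n)\big(L-\omega(n)\big)+\sum_{p\in I,\ p^2\mid n}\mu(n/p),
\]
and the last sum has at most one nonzero term. Moreover,
$\sum_{n\le N}(\one_{p\mid n}-\frac1p)(\one_{p'\mid n}-\frac1{p'})$ is $O(N/p)$
for $p=p'$ and $O(1)$ otherwise. Summing over $p,p'\in I$ gives Tur\'an's bound
$\sum_{n\le N}(\omega(n)-L)^2\ll NL$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropSlow} for irrational $\alpha$]
Fix $I$ with $L\ge1$ and let $b(n)=e(n\alpha)c(n)$. By Cauchy--Schwarz,
\[
\Big|\sum_n\mu_I(n)b(n)\Big|^2
=\frac1{L^2}\Big|\sum_{m\le N}\mu(m)\sum_{p\in I}b(pm)\Big|^2
\le\frac N{L^2}\sum_{p,p'\in I}\sum_mb(pm)\overline{b(p'm)}.
\]
The terms with $p=p'$ contribute at most $NL$ to the last double sum. For
$p\ne p'$, the sequence $m\mapsto c(pm)\overline{c(p'm)}$ has variation at most
$2V(c)$. Summation by parts then bounds the sum over $m$ by
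$2V(c)/|e((p-p')\alpha)-1|=o(N)$. Together with Lemma \ref{LemTuran}, this gives
\[
\limsup_N\frac1N\Big|\sum_n\mu(n)b(n)\Big|\ll L^{-1/2},
\]
and $L$ can be taken arbitrarily large.
\end{proof}

\subsection{Classical estimates}\label{SecClassical}

From now on $\alpha=a/q$ is rational and $g(n)=\mu(n)e(n\alpha)$. Implied
constants may depend on $q$ and on nothing else.

For $A(t)=\sum_{n\le Y}a_nn^{-it}$, the mean value theorem
\cite[Theorem 9.1]{IK04} states that
\begin{equation}\label{EqMV}
\int_{-U}^U|A(t)|^2\,\di t\ll(Y+U)\sum_n|a_n|^2.
\end{equation}
For $U\ge2$ and measurable $E\subset[-U,U]$, the Hal\'asz--Montgomery inequality
(\cite[Theorem 9.6]{IK04}; see \cite[\S2.4]{So16} for the integral form) gives
\begin{equation}\label{EqHM}
\int_E|A(t)|^2\,\di t\ll\big(Y+|E|\sqrt U\big)(\log U)\sum_n|a_n|^2.
\end{equation}
By Davenport's theorem \cite{D37},
\begin{equation}\label{EqDav}
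\sum_{n\le u}g(n)\ll u(\log u)^{-20}\qquad(u\ge2).
\end{equation}
Finally, if $\exp((\log N)^{3/4})\le u\le v\le N$ and
$(\log N)^{10}\le|t|\le N$, then
\begin{equation}\label{EqVK}
\sum_{\substack{u<p\le v\\ p\equiv1\ (\mathrm{mod}\ q)}}p^{-1-it}\ll(\log N)^{-2}.
\end{equation}
This is the standard consequence of Perron's formula and the
Vinogradov--Korobov zero-free region, averaged over the characters modulo $q$.
For the bound with a character, see \cite[\S4]{L22} or \cite[Lemma 3.1]{PSW25}.

\subsection{Decomposition of a Dirichlet polynomial}

For $u>0$ define the tent function
\[
W(u)=\int_0^\infty\one_{(1/2,1]}(v)\,\one_{(1/2,1]}(u/v)\,\frac{\di v}v
=\max\big(0,\ \log2-|\log2u|\big),
\]
which is Lipschitz and vanishes outside $(\frac14,1)$. For $1\le y\le N$ put
\[
F(t)=\sum_n\frac{g(n)W(n/N)}{n^{1+it}},\qquad
G_y(t)=\sum_{N/(2y)<m\le N/y}\frac{g(m)}{m^{1+it}}.
\]
The ranges of primes are
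\begin{gather*}
A_j=\exp\exp(j^3),\qquad B_j=\exp\exp(j^3+j^2),\\
I_j=\{p\equiv1\ (\mathrm{mod}\ q):A_j<p\le B_j/2\}.
\end{gather*}
By Mertens' theorem in progressions,
$L_j:=\sum_{p\in I_j}1/p=j^2/\varphi(q)+O(1)$. We consider only indices $j\ge16$
so large that $L_j\ge\max(1,j^2/(2\varphi(q)))$. Note that
\begin{equation}\label{EqGap}
\log B_j\le e^{-j^2}\log A_{j+1}.
\end{equation}
Let
\[
P_{j,y}(t)=\sum_{p\in I_j,\ y/2<p\le y}p^{-1-it}.
\]
This vanishes unless $A_j<y<B_j$, and $P_{j,y}=P_{j,\lfloor y\rfloor}$. We write
$\|\cdot\|_E$ for the norm of $L^2(E)$.

\begin{lemma}\label{LemFactor}
If $B_j\le\sqrt N$ and $E\subset[-N,N]$ is measurable, then
\[
\|F\|_E\ll\frac1j+\int_{A_j}^{B_j}\|P_{j,y}G_y\|_E\,\frac{\di y}y.
\]
\end{lemma}

\begin{proof}
Replace $\mu$ by $\mu_{I_j}$ in the definition of $F$, and call the result
$F_j$. By \eqref{EqMV} and Lemma \ref{LemTuran},
$\|F-F_j\|_E^2\ll1/L_j\ll j^{-2}$. For $p\in I_j$ we have
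$e(pm\alpha)=e(m\alpha)$. Also, substituting $v=p/y$ in the definition of $W$,
\[
W(pm/N)=\int_0^\infty\one_{y/2<p\le y}\,\one_{N/(2y)<m\le N/y}\,\frac{\di y}y.
\]
Therefore
\[
F_j(t)=-\frac1{L_j}\sum_{p\in I_j}\sum_m\frac{g(m)W(pm/N)}{(pm)^{1+it}}
=-\frac1{L_j}\int_{A_j}^{B_j}P_{j,y}(t)G_y(t)\,\frac{\di y}y,
\]
and Minkowski's inequality finishes the proof.
\end{proof}

\subsection{Bounds at low frequencies}

Set $\theta_j=\frac18-\frac1j\ge\frac1{16}$ and
\[
E_j=\big\{t\in[-N,N]:|P_{j,z}(t)|>z^{-\theta_j}\text{ for some integer }z\ge1\big\}.
\]
By definition,
\begin{equation}\label{EqOff}
|P_{j,y}(t)|\le2y^{-\theta_j}\qquad\text{for }t\in[-N,N]\setminus E_j
\text{ and }y\ge1.
\end{equation}
On $E_j$ itself we control the other factor.

\begin{lemma}\label{LemAmp}
If $A_{j+1}\le y\le\min(N,A_{j+2})$, then
$\|G_y\|_{E_j}\ll y^{\theta_j+2^{-j}}$.
\end{lemma}

\begin{proof}
Fix an integer $z\in(A_j,B_j)$ and let $k=k(z)=\lceil\log y/\log z\rceil$, so
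that $y\le z^k\le yz$. With $M=z^kN/y\ge N$ we can write
\[
P_{j,z}(t)^kG_y(t)=\sum_{2^{-k-1}M<n\le M}\frac{b(n)}{n^{1+it}},\qquad
|b(n)|\le\omega(n)^k\le k!\,e^{\omega(n)},
\]
where $\omega(n)$ now counts the primes in $(z/2,z]$ that divide $n$. Since
$e^{2\omega(n)}\le\prod_{z/2<p\le z}(1+7\cdot\one_{p\mid n})$, expanding the
product gives
\[
\sum_{n\le M}e^{2\omega(n)}\le M\prod_{z/2<p\le z}\Big(1+\frac7p\Big)\ll M.
\]
So by \eqref{EqMV},
\[
\int_{-N}^N|P_{j,z}^kG_y|^2\,\di t\ll4^k(k!)^2\le(2k)^{2k}.
\]
At each point of $E_j$ we have $z^{\theta_j}|P_{j,z}|>1$ for some such $z$.
Hence
\[
\|G_y\|_{E_j}^2\ll\sum_{A_j<z<B_j}z^{2k\theta_j}(2k)^{2k}
\le y^{2\theta_j}B_j^2\max_z\,(2k)^{2k}.
\]
By \eqref{EqGap}, $\log B_j\le e^{-j^2}\log y$. Also $k\le2e^{-j^3}\log y$, so
$\log2k\le\log\log y\le(j+2)^3$. Consequently
\[
\log B_j+k\log2k\le\big(e^{-j^2}+2(j+2)^3e^{-j^3}\big)\log y\le2^{-j}\log y,
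\]
which proves the lemma.
\end{proof}

\begin{proposition}\label{PropLow}
If $N\to\infty$ and $R=o(N)$, then $\int_{-R}^R|F(t)|^2\,\di t\to0$.
\end{proposition}

\begin{proof}
Fix a large $j_0$, and define $J$ by $A_{J+1}\le N<A_{J+2}$. For large $N$ we
have $J>j_0$ and $R\le N/B_{j_0}$, and \eqref{EqGap} gives $B_J\le N^{1/4}$. The
interval $[-R,R]$ is covered by $E_J$ together with the sets
\[
D_{j_0}=[-R,R]\setminus E_{j_0},\qquad
D_j=E_{j-1}\setminus E_j\quad(j_0<j\le J).
\]

\emph{The sets $D_j$.} Let $A_j\le y\le B_j$. If $j=j_0$, then $N/y\ge R$, so
$\|G_y\|_{D_j}\ll1$ by \eqref{EqMV}. If $j>j_0$, then
$\|G_y\|_{D_j}\ll y^{\theta_{j-1}+2^{1-j}}$ by Lemma \ref{LemAmp}, and
\[
\theta_j-\theta_{j-1}-2^{1-j}=\frac1{j(j-1)}-2^{1-j}\ge\frac1{j^2}.
\]
In both cases \eqref{EqOff} gives $\|P_{j,y}G_y\|_{D_j}\ll y^{-1/j^2}$. By Lemma
\ref{LemFactor},
\begin{equation}\label{EqD}
\|F\|_{D_j}\ll\frac1j+j^2A_j^{-1/j^2}\ll\frac1j.
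\end{equation}

\emph{The set $E_J$.} The polynomial $G_N$ is the constant $g(1)$, of modulus
one. So Lemma \ref{LemAmp} with $j=J$ and $y=N$ shows that $|E_J|\ll N^{1/4}$.
For $y\le B_J$ we have $N/y\ge N^{3/4}$, and \eqref{EqHM} gives
$\|G_y\|_{E_J}^2\ll\log N$.

Let $E'=\{t\in E_J:|t|\ge(\log N)^{10}\}$. Since $\log\log N<(J+2)^3$, we have
$A_J\ge\exp((\log N)^{3/4})$ for large $N$. Thus $P_{J,y}\ll(\log N)^{-2}$ on
$E'$ by \eqref{EqVK}, and Lemma \ref{LemFactor} yields
\[
\|F\|_{E'}\ll\frac1J+(\log N)^{-3/2}\log B_J=o(1).
\]
For $|t|\le(\log N)^{10}$, partial summation from \eqref{EqDav} gives
\[
F(t)\ll(1+|t|)(\log N)^{-20}\ll(\log N)^{-10},
\]
so these $t$ also contribute $o(1)$ to the integral.

Adding these contributions to the squares of the bounds \eqref{EqD}, we obtain
\[
\limsup_N\int_{-R}^R|F(t)|^2\,\di t\ll\sum_{j\ge j_0}\frac1{j^2}\ll\frac1{j_0}.
\]
Now let $j_0\to\infty$.
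\end{proof}

\subsection{Return to slowly varying sequences}\label{SecEnd}

It remains to observe that a slowly varying sequence involves only frequencies
of size $o(N)$.

\begin{proof}[Proof of Proposition \ref{PropSlow} for rational $\alpha$]
For any fixed $s$, the integers $n\le2^{-s}N$ contribute at most $2^{-s}N$, and
the rest of $[1,N]$ consists of $s$ dyadic intervals. Restricting $c$ to an
interval adds at most $2$ to $V(c)$. After renaming $N$, we may therefore assume
that $c$ is supported on $(N/3,2N/3]$.

On that interval put $d(n)=nc(n)/(NW(n/N))$, and put $d(n)=0$ elsewhere. The
function $u/W(u)$ is bounded and Lipschitz on $[\frac13,\frac23]$, so $d\ll1$
and $V(d)\ll V(c)+1=o(N)$. Let $\Phi:\bR\to\bC$ satisfy $\Phi(\log n)=d(n)$ for
$n\ge1$, be linear between these points, and vanish on $(-\infty,0]$. Then
$\Phi$ is bounded and supported on an interval of length $O(1)$, and
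\[
\int|\Phi'|^2=\sum_{n\ge1}\frac{|d(n+1)-d(n)|^2}{\log(1+1/n)}\ll NV(d)=o(N^2).
\]
Hence $Q=1+\|\Phi'\|_{\bR}$ and $R=\sqrt{QN}$ are both $o(N)$.

By Fourier inversion, write $\Phi(u)=\int\widehat\Phi(t)e^{-itu}\,\di t$.
Plancherel's theorem gives $\|\widehat\Phi\|_{\bR}\ll1$ and
$\|t\widehat\Phi\|_{\bR}\ll Q$. Therefore
\begin{align*}
\frac1N\sum_ng(n)c(n)
&=\sum_n\frac{g(n)W(n/N)}n\,\Phi(\log n)
=\int_\bR F(t)\widehat\Phi(t)\,\di t\\
&\ll\|F\|_{[-R,R]}+Q\Big(\int_{|t|>R}\frac{|F(t)|^2}{t^2}\,\di t\Big)^{1/2}.
\end{align*}
The first term tends to zero by Proposition \ref{PropLow}. For $U\ge R$,
\eqref{EqMV} gives $\int_{-U}^U|F|^2\ll1+U/N\ll U/R$. Summing over dyadic
ranges, we find that the last integral is $O(R^{-2})$. The second term is thus
$O(Q/R)=O(\sqrt{Q/N})=o(1)$.
\end{proof}

This completes the proof of Proposition \ref{PropSlow}, and with it that of
Theorem \ref{ThmPoint}.

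\end{document}
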